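\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title{\textbf{Complex coframes and nearly K\"ahler six-manifolds\\ with two-torus symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Russo and Swann that builds nearly K\"ahler six-manifolds with $T^2$-symmetry from three-dimensional data. The data are assembled into one complex coframe, whose three wedge products obey a determined first-order system. The theorem was stated for smooth data, and in that generality it is false. We prove its sharp form: the nearly K\"ahler extension is always unique, and it exists exactly when the data are real-analytic. A family of examples on the three-torus and its cover shows that the original statement has to be corrected.
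\end{abstract}

\tableofcontents

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is nearly K\"ahler, in the sense of Gray \cite{Gray70}, when $\nabla J$ is skew-symmetric. In dimension six the non-K\"ahler ones are, up to scale, the $\mathrm{SU}(3)$-structures $(g,\sigma,\psi_\C=\psi_++i\psi_-)$ with
\begin{equation}\label{nk}
d\sigma=3\psi_+,\qquad d\psi_-=-2\sigma\wedge\sigma,
\end{equation}
see \cite{Reyes}. Their metrics are Einstein \cite{Gray76} and their cones have holonomy in $\mathrm{G}_2$ \cite{Bar}. The homogeneous examples classified by Butruille \cite{Butruille} and the inhomogeneous ones of Foscolo and Haskins \cite{FH} all admit an action of a two-torus.

Russo and Swann \cite{RS} study such actions through the multi-moment map $s=\sigma(U,V)$, where $U,V$ generate the torus, following the method of \cite{MS}. The quotient of a regular level set is a three-manifold $Q$ carrying a coframe and a positive definite $2\times2$ matrix. Their main result \cite[Theorem~5.1]{RS} reverses this reduction. It asserts that smooth data on $Q$, subject to certain relations, determine a unique nearly K\"ahler structure on $E\times(s_0-\varepsilon,s_0+\varepsilon)$, where $E$ is a torus bundle over $Q$. (We refer throughout to the arXiv version.)

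The argument in \cite{RS} solves for the $s$-derivative of each coefficient in terms of the structure functions of the coframe, and then appeals to the existence theorem for ordinary differential equations. However, the equations contain derivatives along $Q$, and one must also show that the relations imposed at $s_0$ persist. In fact the statement cannot be proved as printed. We give smooth data on a three-torus with no extension at all, and analytic data on a half-space for which $\varepsilon$ cannot be constant. Theorem~\ref{main} retains everything else: uniqueness for all smooth data, existence under a condition that is necessary as well as sufficient, and constant $\varepsilon$ when $Q$ is compact or the data are homogeneous.

Our aim is a proof in which no structure function has to be computed. We absorb the matrix into the coframe by making the latter complex. For this coframe $(\alpha_0,\zeta_1,\zeta_2)$ the relations of \cite{RS} become
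\[
d\alpha_0=4\,\zeta_1\wedge\zeta_2,\qquad d(\zeta_j\wedge\alpha_0)=0,
\]
and the evolution becomes the one-line system \eqref{flow}. The Cauchy--Kovalevskaya theorem applies to it directly, and a short induction shows that the relations persist.

The ansatz and the data are those of \cite{RS}. Evolving a coframe through its three wedge products is an idea from hyperk\"ahler geometry in dimension four, see Ashtekar, Jacobson and Smolin \cite{AJS} and Bryant \cite{Bryant}. Triples of closed two-forms also appear in the later work of Russo and Swann on nearly parallel $\mathrm{G}_2$-structures \cite{RS25}. From \cite{Bryant} we also take the use of the analyticity of Einstein metrics as an obstruction to extending smooth data. Solving an analytic system first and recovering the constraints afterwards is a standard strategy, used for related problems by Stock \cite{Stock}. Another route to existence would be Conti's embedding theorem \cite{Conti} for analytic nearly hypo structures \cite{FIMU}, which rests on Cartan--K\"ahler theory. We use neither that theorem nor any result of \cite{RS}.

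\section{Torus symmetry and three-dimensional data}

Let $Q$ be a smooth three-manifold with a real coframe $\alpha_0,\alpha_1,\alpha_2$ and a positive definite symmetric matrix of functions $G=(g_{jk})$. The indices $j,k$ take the values $1,2$. For $s>0$ write
\[
h=(\det G)^{1/2},\qquad \rho=h^2-s^2,\qquad \gamma_j=g_{j1}\alpha_1+g_{j2}\alpha_2 .
\]
We call $(\alpha_i,G)$ \emph{initial data} if there is a function $f>4$ such that $s_0=(1-4/f)^{1/2}h$ is constant and
\begin{gather}
d\alpha_0=f\alpha_1\wedge\alpha_2,\qquad d(f\alpha_j)\wedge\alpha_0=0,\label{data1}\\
\sum_k d(g_{jk}/h^2)\wedge\alpha_k\wedge\alpha_0=0.\label{data2}
\end{gather}
These are the hypotheses (4.16), (5.3) and (5.4) of \cite{RS}, where the entries of $G$ are called $g_{UU},g_{UV},g_{VV}$. At $s=s_0$ we have $\rho>0$ and $f=4h^2/\rho$, and we set
\[
\Theta_1=\frac1{s_0}\Bigl(d\alpha_1-\frac3\rho\,\gamma_2\wedge\alpha_0\Bigr),\qquad
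\Theta_2=\frac1{s_0}\Bigl(d\alpha_2+\frac3\rho\,\gamma_1\wedge\alpha_0\Bigr).
\]

Let $E\to Q$ be a principal bundle for $T^2=\R^2/\Z^2$, with generators $U,V$. A \emph{collar} is an open set $D\subset Q\times(0,\infty)$ that meets each line $\{x\}\times\R$ in an interval containing $s_0$. Its preimage in $E\times\R$ is denoted by $E_D$. Suppose that $\alpha_i$, $G$ and a connection $(\vartheta_1,\vartheta_2)$ on $E$ depend smoothly on $s$ over $D$, with $\rho>0$. The ansatz (4.1)--(4.4) of \cite{RS} on $E_D$ is
\begin{equation}\label{ansatz}
\begin{aligned}
g&=\frac{ds^2}{9\rho}+\frac{\alpha_0^2}{\rho}+\sum_{j,k}g_{jk}\Bigl(\vartheta_j\vartheta_k+\frac{\alpha_j\alpha_k}{\rho}\Bigr),\\
\sigma&=\frac{ds\wedge\alpha_0}{3\rho}+s\,\vartheta_1\wedge\vartheta_2-\vartheta_1\wedge\alpha_2+\vartheta_2\wedge\alpha_1-\frac s\rho\,\alpha_1\wedge\alpha_2,\\
\psi_\C&=\bigl(\tfrac13ds+i\alpha_0\bigr)\wedge(P+iR),
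\end{aligned}
\end{equation}
where
\[
P=\vartheta_1\wedge\vartheta_2+\frac{s\,\vartheta_1\wedge\alpha_2-s\,\vartheta_2\wedge\alpha_1-\alpha_1\wedge\alpha_2}{\rho},\qquad
R=\frac{\vartheta_1\wedge\gamma_1+\vartheta_2\wedge\gamma_2}{\rho}.
\]
A \emph{nearly K\"ahler extension} over $D$ is such a family that has prescribed values at $s_0$ and for which \eqref{ansatz} satisfies \eqref{nk}.

From now on $d$ is the exterior derivative at fixed $s$, a prime means $\partial/\partial s$, and $\dd\phi=d\phi+ds\wedge\phi'$ is the full exterior derivative.

\section{Reduction to a complex coframe}

We replace $\alpha_1,\alpha_2,G$ by two complex one-forms and shift the connection:
\begin{equation}\label{zeta}
\zeta_1=\frac{h^2\alpha_1-is\gamma_2}{\rho},\qquad
\zeta_2=\frac{h^2\alpha_2+is\gamma_1}{\rho},\qquad
\eta_j=\vartheta_j-\frac{\alpha_j}{s}.
\end{equation}
Put $\tau_0=\zeta_1\wedge\zeta_2$, $\tau_j=\zeta_j\wedge\alpha_0$ and $c=s/(3\rho)$. From $\alpha_1\wedge\gamma_1+\alpha_2\wedge\gamma_2=0$ and $\gamma_1\wedge\gamma_2=h^2\alpha_1\wedge\alpha_2$ we get
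\begin{equation}\label{tau}
\tau_0=\frac{h^2}{\rho}\,\alpha_1\wedge\alpha_2,\qquad \Im\zeta_1\wedge\Im\zeta_2=3sc\,\tau_0 .
\end{equation}
In particular $(\alpha_0,\zeta_1,\zeta_2)$ is a basis of $T^*Q\otimes\C$, that is, a \emph{complex coframe}, and $\tau_0$ is real.

This substitution can be undone. Suppose that $\zeta_1\wedge\zeta_2$ is real and that $\alpha_0,\Re\zeta_1,\Re\zeta_2$ is a real coframe. Then $\Re\zeta_1\wedge\Im\zeta_2-\Re\zeta_2\wedge\Im\zeta_1=0$, so Cartan's lemma gives a unique symmetric matrix $K$ with
\[
\begin{pmatrix}\Im\zeta_2\\-\Im\zeta_1\end{pmatrix}=sK\begin{pmatrix}\Re\zeta_1\\ \Re\zeta_2\end{pmatrix}.
\]
The forms \eqref{zeta} have $K=G/h^2$. Conversely, under the open conditions $K>0$ and $s^2\det K<1$, the $\zeta_j$ arise by \eqref{zeta} from exactly one choice of $G$ and $\alpha_j$, namely
\begin{equation}\label{inverse}
G=K/\det K,\qquad \alpha_j=(1-s^2\det K)\Re\zeta_j .
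\end{equation}

\begin{lemma}\label{initial}
Initial data satisfy, at $s=s_0$,
\begin{equation}\label{constraints}
d\alpha_0=4\tau_0,\qquad d\tau_j=0,
\end{equation}
and $\Theta_j=s_0^{-1}d\alpha_j+3s_0^{-2}\Im\tau_j$. In particular the $\Theta_j$ are closed.
\end{lemma}

\begin{proof}
The first equation follows from \eqref{data1} and \eqref{tau}. It gives $\zeta_j\wedge d\alpha_0=0$, so $d\tau_j=d\zeta_j\wedge\alpha_0$. The real part of this vanishes by \eqref{data1}, as $\Re\zeta_j=f\alpha_j/4$. Since $K=G/h^2$, the imaginary part then vanishes by \eqref{data2}. The formula for $\Theta_j$ is read off from \eqref{zeta}.
\end{proof}

\begin{lemma}\label{su3}
The tensors \eqref{ansatz} form an $\mathrm{SU}(3)$-structure. Writing $\kappa=\frac13ds+i\alpha_0$, $\theta_j=\eta_j+\zeta_j/s$ and $\omega=\tau_0-c\,ds\wedge\alpha_0$, we have
\begin{equation}\label{short}
\sigma=s\,\eta_1\wedge\eta_2-\omega/s,\qquad \psi_\C=\kappa\wedge\theta_1\wedge\theta_2 .
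\end{equation}
\end{lemma}

\begin{proof}
The formula for $\sigma$ follows from \eqref{tau} and $1/s-h^2/(s\rho)=-s/\rho$. Next,
\[
\theta_1=\vartheta_1+(s\alpha_1-i\gamma_2)/\rho,\qquad \theta_2=\vartheta_2+(s\alpha_2+i\gamma_1)/\rho,
\]
and the product of these is $P+iR$.

The tensors \eqref{ansatz} do not change when $A\in\mathrm{SL}(2,\R)$ acts on the pairs $(\vartheta_j)$ and $(\alpha_j)$ and $G$ is replaced by $A^{-T}GA^{-1}$. So at a given point we may take $G=h\,\mathrm{Id}$. With $v=\vartheta_1+i\vartheta_2$ and $a=\alpha_1+i\alpha_2$ we then have $\theta_1+i\theta_2=v-a/(h+s)$ and $\theta_1-i\theta_2=\bar v+\bar a/(h-s)$. Hence the forms
\[
\phi_0=\rho^{-1/2}\kappa,\qquad
\phi_1=\sqrt{\tfrac{h+s}2}\,(\theta_1+i\theta_2),\qquad
\phi_2=i\sqrt{\tfrac{h-s}2}\,(\theta_1-i\theta_2)
\]
satisfy $g=\sum|\phi_m|^2$, $\sigma=\frac i2\sum\phi_m\wedge\bar\phi_m$ and $\psi_\C=\phi_0\wedge\phi_1\wedge\phi_2$.
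\end{proof}

\begin{prop}\label{reduced}
The structure \eqref{ansatz} is nearly K\"ahler if and only if
\begin{align}
\eta_j'&=s^{-2}\Re\zeta_j, & d\eta_j&=3s^{-2}\Im\tau_j,\label{a}\\
\Re\tau_j'&=-\tfrac13\,d\Im\zeta_j, & d\Re\tau_j&=0,\label{b}\\
\alpha_0'&=-4c\,\alpha_0, & d\alpha_0&=4\tau_0.\label{c}
\end{align}
\end{prop}

\begin{proof}
Let $\Omega_j=\kappa\wedge\zeta_j=\frac13ds\wedge\zeta_j-i\tau_j$. The three lines say, respectively,
\[
s^2\dd\eta_j=3\Re\Omega_j,\qquad \dd\Im\Omega_j=0,\qquad \dd\alpha_0=4\omega .
\]
As $(\eta_1,\eta_2)$ is a connection on $E_D\to D$, the forms $\dd\eta_j$ are basic, and we may compare the basic coefficients of $\eta_1\wedge\eta_2$, $\eta_1$, $\eta_2$ and $1$ in any invariant form. By \eqref{short},
\[
\psi_\C=\kappa\wedge\eta_1\wedge\eta_2+s^{-1}(\Omega_1\wedge\eta_2-\Omega_2\wedge\eta_1)+s^{-2}\kappa\wedge\tau_0 ,
\]
and therefore
\[
s(\dd\sigma-3\psi_+)=(s^2\dd\eta_1-3\Re\Omega_1)\wedge\eta_2-(s^2\dd\eta_2-3\Re\Omega_2)\wedge\eta_1-\dd\omega .
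\]
So $\dd\sigma=3\psi_+$ is equivalent to \eqref{a} together with $\dd\omega=0$, and the latter follows from \eqref{c}.

Now assume $\dd\sigma=3\psi_+$. The form $\chi=\dd\psi_-+2\sigma\wedge\sigma$ expands as
\[
\chi=(\dd\alpha_0-4\omega)\wedge\eta_1\wedge\eta_2+\chi_1\wedge\eta_2-\chi_2\wedge\eta_1+\chi_0 ,
\]
where $\chi_0$ is basic and, by \eqref{a} and $\kappa\wedge\Omega_j=0$,
\[
\chi_j=\dd(s^{-1}\Im\Omega_j)-\alpha_0\wedge\dd\eta_j
=s^{-1}\dd\Im\Omega_j-3s^{-2}\Im(\kappa\wedge\Omega_j)=s^{-1}\dd\Im\Omega_j .
\]
Thus \eqref{b} and \eqref{c} hold exactly when $\chi=\chi_0$. In that case $\chi_0$ vanishes automatically. Indeed, every $\mathrm{SU}(3)$-structure has $\sigma\wedge\psi_-=0$ and $3\psi_+\wedge\psi_-=2\sigma^3$, so $\sigma\wedge\chi=\dd(\sigma\wedge\psi_-)=0$. The coefficient of $\eta_1\wedge\eta_2$ in $\sigma\wedge\chi_0$ is $s\chi_0$.
\end{proof}

\section{Inverse construction}

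Eliminating $\eta_j$ from \eqref{a} gives $(3s^{-2}\Im\tau_j)'=s^{-2}d\Re\zeta_j$. We combine this with \eqref{b}, and we differentiate the second equation in \eqref{c}. It follows that every nearly K\"ahler extension solves
\begin{equation}\label{flow}
\tau_0'=-d(c\,\alpha_0),\qquad \tau_j'=\frac i3\,d\zeta_j+\frac{2i}s\Im\tau_j .
\end{equation}
We regard \eqref{flow} as a system for an \emph{arbitrary} complex coframe $e=(\alpha_0,\zeta_1,\zeta_2)$. Neither $\alpha_0$ nor $\tau_0$ is assumed real, and, in agreement with \eqref{tau}, the function $c$ is now defined by
\begin{equation}\label{cdef}
3sc\,\tau_0\wedge\alpha_0=\Im\zeta_1\wedge\Im\zeta_2\wedge\alpha_0 .
\end{equation}
There are then as many equations as unknowns. We call a smooth solution \emph{analytic in $s$} if $s\mapsto e(x,s)$ is real-analytic for each $x\in Q$.

\begin{lemma}\label{ck}
Two solutions of \eqref{flow} that are analytic in $s$ and agree at $s_0$ agree on the intersection of their collars. Each real-analytic complex coframe is the value at $s_0$ of a real-analytic solution on some collar.
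\end{lemma}

\begin{proof}
Write $e'=Ne$ with $N$ a complex $3\times3$ matrix. The derivative of the basis $(\tau_0,\tau_2,-\tau_1)$ of two-forms is then given by the matrix $(\operatorname{tr}N)\mathrm{Id}-N^T$. This has trace $2\operatorname{tr}N$, so it determines $N$ linearly. In local coordinates, \eqref{flow} is therefore equivalent to a system $e'=F(s,e,\partial_xe)$ for the real and imaginary parts of the coefficients, with $F$ real-analytic.

Such a system determines all $s$-derivatives of $e$ at $s_0$ recursively, which proves the first claim. For analytic initial values, the Cauchy--Kovalevskaya theorem gives an analytic solution near each point of $Q\times\{s_0\}$. These solutions patch together by the first claim.
\end{proof}

\begin{lemma}\label{persist}
Let $e$ be a real-analytic solution of \eqref{flow} on a collar. If $\alpha_0$ is real and \eqref{constraints} holds at $s_0$, then the same is true for all $s$, and $\alpha_0'=-4c\,\alpha_0$.
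\end{lemma}

\begin{proof}
Applying $d$ to \eqref{flow} gives $(d\tau_0)'=0$ and $(d\tau_j)'=(2i/s)\Im d\tau_j$. These are linear ordinary differential equations with zero initial values, so $\tau_0,\tau_1,\tau_2$ stay closed.

Let $\equiv$ denote equality modulo $(s-s_0)^n$, a relation preserved by $d$. We prove by induction on $n$ that
\begin{equation}\label{induction}
\Im\alpha_0\equiv0,\qquad d\alpha_0\equiv4\tau_0 .
\end{equation}
The case $n=1$ is the hypothesis. Assume \eqref{induction} for some $n$. Then $\Im\tau_0\equiv0$, $\Im c\equiv0$ and $\Im\tau_j\equiv\Im\zeta_j\wedge\alpha_0$. The Leibniz rule gives
\[
\alpha_0'\wedge\tau_j=-\alpha_0\wedge\tau_j',\qquad
2\alpha_0'\wedge\tau_0=\zeta_1\wedge\tau_2'-\zeta_2\wedge\tau_1'-\alpha_0\wedge\tau_0',
\]
and we substitute \eqref{flow} in both. As $\tau_j$ is closed, the first becomes
\[
\alpha_0'\wedge\tau_j\equiv-\tfrac i3\,\alpha_0\wedge d\zeta_j=-\tfrac i3\,\zeta_j\wedge d\alpha_0\equiv-\tfrac{4i}3\,\zeta_j\wedge\tau_0=0 .
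\]
For the second, note that $\zeta_1\wedge d\zeta_2-\zeta_2\wedge d\zeta_1=-d\tau_0=0$ and
\[
\zeta_1\wedge\Im\zeta_2-\zeta_2\wedge\Im\zeta_1=\Im\tau_0+2i\Im\zeta_1\wedge\Im\zeta_2 .
\]
Using \eqref{cdef} we obtain
\[
2\alpha_0'\wedge\tau_0\equiv-\frac4s\Im\zeta_1\wedge\Im\zeta_2\wedge\alpha_0+c\,\alpha_0\wedge d\alpha_0\equiv(-12c+4c)\,\alpha_0\wedge\tau_0 .
\]
So the product of $\alpha_0'+4c\,\alpha_0$ with each of $\tau_0,\tau_1,\tau_2$ is $\equiv0$, which means $\alpha_0'+4c\,\alpha_0\equiv0$. Consequently
\[
(\Im\alpha_0)'\equiv-4\Im(c\,\alpha_0)\equiv0,\qquad (d\alpha_0-4\tau_0)'=d(\alpha_0'+4c\,\alpha_0)\equiv0,
\]
and \eqref{induction} holds for $n+1$. All these congruences thus hold for every $n$, and by analyticity they are equalities.
\end{proof}

The two lemmas above suffice for existence. For uniqueness among smooth structures, and for the necessity of analyticity, we need three classical facts. A solution of \eqref{nk} is Einstein \cite[Theorem~5.2]{Gray76}. The harmonic charts of an Einstein metric in dimension at least three form a real-analytic atlas in which the metric is analytic \cite{DK}. Smooth solutions of homogeneous linear elliptic systems with analytic coefficients are analytic \cite{MN}.

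\begin{lemma}\label{regular}
The coframe of a nearly K\"ahler extension is analytic in $s$. Moreover, $Q$ has a real-analytic structure, compatible with its smooth one, in which the initial data are analytic.
\end{lemma}

\begin{proof}
Give $E_D$ the harmonic atlas of $g$. From \eqref{nk}, ${*}\sigma=\frac12\sigma\wedge\sigma$ and ${*}\psi_+=\psi_-$ we get $\Delta\sigma=12\sigma$. The Killing fields $U,V$ solve $\nabla^*\nabla X=\operatorname{Ric}(X)$. Hence $\sigma,\psi_\pm,U,V$ are analytic. So are $s=\sigma(U,V)$, the Gram matrix $G$ of $U,V$, and
\begin{gather*}
\partial_s=\frac{\operatorname{grad}s}{|ds|^2},\qquad (\vartheta_1,\vartheta_2)^T=G^{-1}(U^\flat,V^\flat)^T,\\
\alpha_0=\psi_-(U,V,\cdot\,),\qquad \alpha_1=s\vartheta_1+V\hook\sigma,\qquad \alpha_2=s\vartheta_2-U\hook\sigma .
\end{gather*}
Since the flow of $\partial_s$ is analytic, the first claim follows. The level set $\{s=s_0\}$ is an analytic hypersurface, and its analytic slices transverse to the orbits give charts on $Q$ in which $\alpha_i$ and $G$ are analytic. The transition maps are analytic because the flows of $U$ and $V$ are.
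\end{proof}

\begin{theorem}\label{main}
Let $(\alpha_i,G)$ be smooth initial data on a three-manifold $Q$, and suppose that $\Theta_1,\Theta_2$ have integral periods. Then there is a principal $T^2$-bundle $E\to Q$ with a connection satisfying $d\vartheta_j=\Theta_j$. For any such bundle and connection, the following hold.
\begin{enumerate}
\item[(i)] Over each collar there is at most one nearly K\"ahler extension.
\item[(ii)] A nearly K\"ahler extension exists over some collar if and only if $\alpha_i$ and $G$ are real-analytic for some analytic structure on $Q$ compatible with its smooth structure.
\item[(iii)] Suppose the data are analytic, and that $Q$ is compact or, more generally, that a group of diffeomorphisms preserving the data acts cocompactly on $Q$. Then the extension exists on $E\times(s_0-\varepsilon,s_0+\varepsilon)$ for some constant $\varepsilon>0$.
\end{enumerate}
\end{theorem}

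\begin{proof}
The $\Theta_j$ are closed by Lemma~\ref{initial}, and a closed two-form with integral periods is the curvature of a connection on a circle bundle \cite{Kobayashi}. This gives $E$ and $\vartheta_j$.

(i) The coframe of an extension solves \eqref{flow}, so it is unique by Lemmas~\ref{regular} and~\ref{ck}. It determines $G$ and $\alpha_j$ by \eqref{inverse}. It also determines $\eta_j$, and so $\vartheta_j$, since \eqref{a} gives
\begin{equation}\label{eta}
\eta_j(s)=\vartheta_j(s_0)-\frac{\alpha_j(s_0)}{s_0}+\int_{s_0}^s\frac{\Re\zeta_j(t)}{t^2}\,dt .
\end{equation}

(ii) Necessity is Lemma~\ref{regular}. For analytic data, solve \eqref{flow} by Lemma~\ref{ck}. By Lemmas~\ref{initial} and~\ref{persist}, $\alpha_0$ and $\tau_0=\frac14d\alpha_0$ are real. After shrinking the collar we may therefore define $G$ and $\alpha_j$ by \eqref{inverse}, and then $c=s/(3\rho)$ by \eqref{tau}. Define $\eta_j$ by \eqref{eta} and put $\vartheta_j=\eta_j+\alpha_j/s$. Equations \eqref{b} and \eqref{c} hold by \eqref{flow} and Lemma~\ref{persist}. The first equation in \eqref{a} holds by construction. The two sides of the second agree at $s_0$ by Lemma~\ref{initial}, and they have the same $s$-derivative by the imaginary part of \eqref{flow}. By Proposition~\ref{reduced} the structure is nearly K\"ahler.

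(iii) Take a compact set whose translates cover $Q$. The collar in (ii) contains $W\times(s_0-\varepsilon,s_0+\varepsilon)$ for some neighbourhood $W$ of this set and some $\varepsilon>0$. The translates of the coframe agree on overlaps by Lemma~\ref{ck}, so they define it on all of $Q\times(s_0-\varepsilon,s_0+\varepsilon)$. Now use \eqref{inverse} and \eqref{eta} as before.
\end{proof}

Part (iii) includes all left-invariant data on Lie groups, such as those on the Heisenberg group in \cite[Section~6]{RS}.

\section{Structures on the three-torus and its cover}

In this section we show that the hypotheses in (ii) and (iii) cannot be omitted. On $\R^3$ let
\[
\alpha_0=\cos x\,dz+\sin x\,dy,\qquad \xi=\cos x\,dy-\sin x\,dz,
\]
so that $d\alpha_0=dx\wedge\xi$, $d\xi=-dx\wedge\alpha_0$ and $\xi\wedge\alpha_0=dy\wedge dz$. For a positive function $p=p(x)$ put
\[
\alpha_1=\frac{dx}4,\qquad \alpha_2=\frac{\xi}{1+p},\qquad G=\begin{pmatrix}1&0\\0&1+1/p\end{pmatrix},\qquad f=4(1+p).
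\]
Then $s_0=1$, $f\alpha_1=(1+p)\,dx$, $f\alpha_2=4\xi$ and $G/h^2=\operatorname{diag}(p/(1+p),1)$. So \eqref{data1} and \eqref{data2} hold, and these are initial data for every $p$. Their complex coframe is given by
\begin{equation}\label{example}
\zeta_1=\tfrac14(1+p)\,dx-i\xi,\qquad \zeta_2=\xi+\tfrac i4\,p\,dx,\qquad \tau_0=\tfrac14\,dx\wedge\xi .
\end{equation}

\begin{prop}
There are smooth initial data on the three-torus, with integral periods, that have no nearly K\"ahler extension over any collar.
\end{prop}

\begin{proof}
Take $Q=(\R/2\pi\Z)\times(\R/\Z)^2$. Let $p>0$ be smooth, of period $\pi$, and constant on some interval but not constant. By Lemma~\ref{initial},
\[
\Theta_1=-3\,dy\wedge dz,\qquad \Theta_2=d\alpha_2+\tfrac34\,p\,dx\wedge\alpha_0 .
\]
The first form has integral periods. The second is exact, because $p\cos x$ and $p\sin x$ have mean zero. The function $h^2=1+1/p$ is constant on an open subset of the connected manifold $Q$ without being constant. So it is not analytic for any analytic structure, and Theorem~\ref{main}(ii) applies.
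\end{proof}

\begin{prop}
There are real-analytic initial data on a half-space that have no nearly K\"ahler extension over $Q\times(s_0-\varepsilon,s_0+\varepsilon)$ for any $\varepsilon>0$.
\end{prop}

\begin{proof}
Take $Q=\{x>0\}\subset\R^3$ and $p=x$; all periods vanish. Formula \eqref{example} defines an analytic complex coframe satisfying \eqref{constraints} on the whole of $\R^3$. Solve \eqref{flow} on a collar of $\R^3$. By Lemma~\ref{persist}, $\alpha_0$ and $c$ are real, and \eqref{cdef} reads $3sc\,\tau_0\wedge\alpha_0=\Im\zeta_1\wedge\Im\tau_2$. At the origin and $s=1$ we have $\Im\tau_2=0$ and $c=0$. Differentiating there gives
\[
3c'\,\tau_0\wedge\alpha_0=\Im\zeta_1\wedge\Im\tau_2'=-\tfrac13\,\xi\wedge d\xi=-\tfrac43\,\tau_0\wedge\alpha_0 ,
\]
so $c'<0$. By continuity, for each $\varepsilon>0$ the collar contains a point with $x>0$, $1<s<1+\varepsilon$ and $c<0$. An extension over $Q\times(1-\varepsilon,1+\varepsilon)$ would agree with our solution at that point, by Lemmas~\ref{regular} and~\ref{ck}. This is impossible, since an extension has $c=s/(3\rho)>0$.
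\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AJS} A.~Ashtekar, T.~Jacobson and L.~Smolin, \emph{A new characterization of half-flat solutions to Einstein's equation}, Comm. Math. Phys. \textbf{115} (1988), 631--648.

\bibitem{Bar} C.~B\"ar, \emph{Real Killing spinors and holonomy}, Comm. Math. Phys. \textbf{154} (1993), 509--521.

\bibitem{Bryant} R.~L.~Bryant, \emph{Nonembedding and nonextension results in special holonomy}, The many facets of geometry, Oxford Univ. Press, 2010, 346--367; arXiv:1205.7023.

\bibitem{Butruille} J.-B.~Butruille, \emph{Homogeneous nearly K\"ahler manifolds}, arXiv:math/0612655.

\bibitem{Conti} D.~Conti, \emph{Embedding into manifolds with torsion}, Math. Z. \textbf{268} (2011), 725--751; arXiv:0812.4186.

\bibitem{DK} D.~M.~DeTurck and J.~L.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.

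\bibitem{FIMU} M.~Fern\'andez, S.~Ivanov, V.~Mu\~noz and L.~Ugarte, \emph{Nearly hypo structures and compact nearly K\"ahler 6-manifolds with conical singularities}, J. London Math. Soc. (2) \textbf{78} (2008), 580--604.

\bibitem{FH} L.~Foscolo and M.~Haskins, \emph{New $\mathrm{G}_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. (2) \textbf{185} (2017), 59--130.

\bibitem{Gray70} A.~Gray, \emph{Nearly K\"ahler manifolds}, J. Differential Geom. \textbf{4} (1970), 283--309.

\bibitem{Gray76} A.~Gray, \emph{The structure of nearly K\"ahler manifolds}, Math. Ann. \textbf{223} (1976), 233--248.

\bibitem{Kobayashi} S.~Kobayashi, \emph{Principal fibre bundles with the 1-dimensional toroidal group}, T\^ohoku Math. J. (2) \textbf{8} (1956), 29--45.

\bibitem{MS} T.~B.~Madsen and A.~Swann, \emph{Multi-moment maps}, Adv. Math. \textbf{229} (2012), 2287--2309.

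\bibitem{MN} C.~B.~Morrey and L.~Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

\bibitem{Reyes} R.~Reyes Carri\'on, \emph{Some special geometries defined by Lie groups}, D.Phil. thesis, Oxford, 1993.

\bibitem{RS} G.~Russo and A.~Swann, \emph{Nearly K\"ahler six-manifolds with two-torus symmetry}, J. Geom. Phys. \textbf{138} (2019), 144--153; arXiv:1809.05304.

\bibitem{RS25} G.~Russo and A.~Swann, \emph{Nearly parallel $\mathrm{G}_2$-structures with torus symmetry}, arXiv:2508.21703.

\bibitem{Stock} S.~Stock, \emph{Gauge deformations and embedding theorems for special geometries}, arXiv:0909.5549.

\end{thebibliography}

\end{document}
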